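\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Hom}{\operatorname{Hom}}
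\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ssg}{\operatorname{Supp}^{\mathrm{sg}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tp}{\operatorname{top}}

\title[Categorical DT/PT correspondence in arbitrary rank]{The categorical DT/PT correspondence for sheaves of arbitrary rank on local surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a categorical DT/PT correspondence for torsion-free sheaves of any rank and any Chern character on the projective completion of a local surface, framed along the divisor at infinity. In rank $r$, the DT category decomposes semiorthogonally into products of PT categories with quasi-BPS categories of points, whose slopes lie in an interval of length $r$. The summands are admissible and are ordered by dominance of convex polygons. This extends a theorem of P\u adurariu--Toda on ideal sheaves of curves in a reduced class, and it is a categorical analogue of Toda's higher rank DT/PT formula. The stacks involved need not have good moduli spaces, so we construct window categories from weights attached to points of the singular support.
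\end{abstract}

\maketitle

\section{Introduction}

\subsection{The DT/PT correspondence in higher rank}
On a projective Calabi-Yau 3-fold $Y$, the Donaldson-Thomas (DT) counts of ideal sheaves and the Pandharipande-Thomas (PT) counts of stable pairs differ by the contribution of points \cite{PaTh, Br}. Toda \cite{Thall} extended this relation to slope stable sheaves of any rank $r$ coprime to the degree. Stable pairs are then replaced by the two-term complexes studied in \cite{Lo}, and the generating series satisfy
\begin{equation}\label{numerical}
\mathrm{DT}_r(q)=M\big((-1)^rq\big)^{r\chi(Y)}\cdot \mathrm{PT}_r(q),\qquad M(q)=\prod_{d\geq 1}(1-q^d)^{-d}.
\end{equation}

Let $S$ be a smooth projective surface and let $X=\mathrm{Tot}_S(K_S)$. Toda \cite{T} attached dg-categories to the rank one DT and PT spaces of $X$. P\u adurariu--Toda \cite[Theorem 1.1]{PT} proved a categorical form of \eqref{numerical} for these categories when all effective divisors in the curve class are reduced, and they expected it to hold for all curve classes. In this paper we treat sheaves of every rank, with no condition on their Chern classes.

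\subsection{Framed sheaves on local surfaces}\label{sub:framed}
Let $\tau\colon\overline{X}\to S$ be the $\mathbb{P}^1$-bundle compactifying $X$ and let $D\cong S$ be the divisor at infinity. Fix a torsion-free sheaf $E$ of rank $r$ on $S$. We consider objects $\I\in D^b(\overline X)$ with a \emph{framing} $\I|_D\cong E$, such that $\HH^0(\I)$ is torsion-free, $\HH^1(\I)$ is zero-dimensional, and the other cohomology sheaves vanish. Such an $\I$ is a \emph{DT object} if it is a sheaf. It is a \emph{PT object} if $\Hom(\OO_x[-1],\I)=0$ for all $x\in X$.

We normalize by asking that the restriction of $\I$ to the general fiber of $\tau$ is either trivial or a sum of line bundles of negative degree. Any bounded family is brought to the second form by twisting with a multiple of the zero section $S\subset X$, and this does not affect the framing. The \emph{class} $(\rho,\beta,n)$ of $\I$ consists of the rank, the first Chern class and the Euler characteristic of the sheaf $R^1\tau_*\I(-D)$. The objects of a given class form a bounded family, so no stability condition is needed. Following \cite{T}, we define in Section \ref{sec:framed} the categories
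\[\DT^E_X(\rho,\beta,n)\quad\text{and}\quad\PT^E_X(\rho,\beta,n).\]

For $E=\OO_S$ and $\rho=0$, the DT and PT objects are ideal sheaves and stable pairs, and we obtain the idempotent completions $\DT_X(\beta,n)$, $\PT_X(\beta,n)$ of the categories in \cite{T, PT}. For $r\geq 2$ the moduli spaces also contain vector bundles, and they are Artin stacks in general. For example, $\tau^*L(-S)\oplus\OO(-2S)$ has unipotent automorphisms preserving the framing if $L$ is a line bundle with $H^0(L\otimes K_S)\neq0$.

\subsection{The categorical DT/PT correspondence}
Let $\bT_X(d)_v$ be the quasi-BPS category of $d$ points and weight $v$ \cite{P, PT}. Fix $\mu\in\mathbb{R}$ and $0<\varepsilon\ll1$. Let $A=(d_i,v_i)_{i=1}^k$ be a sequence whose slopes $v_i/d_i$ increase and lie in $(\mu,\mu+r]$. We denote by $P_A\colon\mathbb{R}_{\geq0}\to\mathbb{R}$ the convex function whose graph starts at the origin, follows the vectors $(d_i,v_i)$, and ends with a ray of slope $\mu+r+\varepsilon$.

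\begin{thm}\label{thm:main}
For every torsion-free sheaf $E$ of rank $r$, every class $(\rho,\beta,n)$ and every $\mu\in\mathbb{R}$, there is a semiorthogonal decomposition
\[
\DT^E_X(\rho,\beta,n)=\left\langle\bigotimes_{i=1}^k\bT_X(d_i)_{v_i}\otimes\PT^E_X(\rho,\beta,n')\,\Big|\,\mu<\frac{v_1}{d_1}<\cdots<\frac{v_k}{d_k}\leq\mu+r\right\rangle,
\]
where $k\geq 0$ and $d_1+\cdots+d_k+n'=n$. The summand $\mathcal{C}_A$ of $A=(d_i,v_i)_{i=1}^k$ is admissible and is embedded by a Hall product. Moreover, $\Hom(\mathcal{C}_{A'},\mathcal{C}_A)=0$ unless $P_{A'}\leq P_A$.
\end{thm}

The case $E=\OO_S$, $\rho=0$, $\mu=-1$ with $\beta$ reduced is \cite[Theorem 1.1]{PT}. The same case with arbitrary $\beta$ is the statement expected there. The last assertion of Theorem \ref{thm:main} shows that two summands are mutually orthogonal when their polygons cross.

The proof works for any coherent sheaf $E$ without zero-dimensional subsheaves. If $E$ is pure of dimension one, the DT objects are two-dimensional sheaves and the interval of slopes is empty. In this case we obtain an equivalence $\DT^E_X(\rho,\beta,n)\simeq\PT^E_X(\rho,\beta,n)$.

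The exponent $r$ in \eqref{numerical} appears on passing to an additive invariant $\mathsf{H}$, such as K-theory or periodic cyclic homology.

\begin{cor}\label{cor:additive}
There is an isomorphism
\[
\mathsf{H}\big(\DT^E_X(\rho,\beta,n)\big)\cong\bigoplus_{n_1+\cdots+n_r+n'=n}\mathsf{H}\Big(\bigotimes_{j=1}^r\DT_X(0,n_j)\otimes\PT^E_X(\rho,\beta,n')\Big).
\]
\end{cor}

We do not prove that the products in Corollary \ref{cor:additive} are themselves semiorthogonal summands, even for $r=1$. We also do not compare the categories that arise from different twists by the zero section.

\subsection{Window categories and earlier work}
The proof in \cite{PT} uses a good moduli space for a stack of pairs on $S$ to reduce to the quivers studied in \cite{PTloc}. The window theorem of \cite{Ttheta} also assumes a good moduli space. General decompositions by parabolic induction have since been obtained for coherent sheaves in \cite{BPT}, and for limit categories of symmetric stacks in \cite{Tlim}. Our categories are singular support quotients on stacks which are not symmetric.

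We attach a highest weight to each cocharacter at each point of the singular support, and define window categories by linear bounds on these weights. When a bound is lowered, the part of the window that is lost is a Hall product with one quasi-BPS category. Both the window theorem and Theorem \ref{thm:main} follow from this.

Several ingredients come from elsewhere. Shrinking windows by Hall products is the method of \cite{SVdB, HLS}, as developed in \cite{P, PTloc}. Regularizations of points are taken from \cite{HL2, PTlim, Tlim}. Proposition \ref{prop:ind} is a version, at nonzero covectors, of the functoriality of limit categories \cite[Proposition 3.13]{Tlim}. The description of the shifted cotangent stack is adapted from the rank one case in \cite{T}.

\section{Preliminaries}

\subsection{Notations}
We work over $\C$. All derived stacks below are quasi-smooth. They are increasing unions of finite type open substacks $Z/G$, with $G$ reductive and $Z$ quasi-affine. For stacks of sheaves, pairs and flags on $S$, the Quot scheme construction gives such presentations. We write $\bT$ and $\bL$ for tangent and cotangent complexes. The category $D^b(\fM)$ consists of the complexes which are bounded and coherent on each finite type open substack. It has the duality $\G^\vee=R\HH om(\G,\OO)$.

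Quotients and tensor products of dg-categories are idempotent completed. In a decomposition $\langle\mathcal{C}_1,\mathcal{C}_2\rangle$ we have $\Hom(\mathcal{C}_2,\mathcal{C}_1)=0$. Let $V$ be a virtual representation of a torus and let $\lambda$ be a cocharacter. We write $V^{\lambda>0}$ for the part of positive weight, and $\langle\lambda,V\rangle$ for the sum of the $\lambda$-weights of $V$.

\subsection{Singular support and DT categories}
Let $\Sing(\fM)$ be the classical truncation of the $(-1)$-shifted cotangent stack of $\fM$. Its points are the pairs $y=(x,\xi)$ with $\xi\in H^{-1}(\bL_x)$. An object $\G\in D^b(\fM)$ has a closed conical singular support $\Ssg(\G)\subset\Sing(\fM)$ \cite{AG}. For a conical open substack $\mathcal{U}$ of finite type, the DT category is
\[\D(\mathcal{U}):=D^b(\fM)\big/\{\G\mid\Ssg(\G)\cap\mathcal{U}=\emptyset\}.\]
One may replace $\fM$ by any finite type open substack containing the image of $\mathcal{U}$, as in \cite{T}. Indeed, objects and roofs extend to $\fM$, one open substack at a time. If $\G$ lies in the idempotent completion, then $\G\oplus\G[1]$ comes from $D^b(\fM)$. So the statements below on weights and supports need only be proved for objects of $D^b(\fM)$.

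We use the following results of \cite[Sections 7.1, 7.6, 7.8, 8.4]{AG}. Let $f\colon\fM_1\to\fM_2$ be a map of finite type stacks, and write $f^*$ also for the pullback of covectors.
\begin{itemize}
\item[(A)] If $f$ is quasi-smooth, then pullbacks have singular support in the image of $f^*$. If $f$ is also quasi-affine, they generate the category of ind-coherent sheaves with this singular support.
\item[(B)] Let $f$ be schematic and proper, and let $Y_1\subset\Sing(\fM_1)$ be closed and conical. Put $Y_2=\{(f(z),\xi)\mid(z,f^*\xi)\in Y_1\}$. Then $f_*$ sends $\mathrm{IndCoh}_{Y_1}(\fM_1)$ to $\mathrm{IndCoh}_{Y_2}(\fM_2)$, and its image generates.
\end{itemize}
For finite type stacks, $\mathrm{IndCoh}$ is compactly generated by $D^b$, and $D^b(\fM_1\times\fM_2)=D^b(\fM_1)\otimes D^b(\fM_2)$ \cite{DG}.

\subsection{The Koszul equivalence}\label{sub:koszul}
Let $T$ be a torus mapping to the automorphism group of a point $x\in Z/G$. Lift $x$ to a $T$-fixed point $z\in Z$. Some $T$-stable affine neighborhood $\mathfrak{U}$ of $z$ is the derived zero locus of an equivariant map $\sigma\colon Y\to W^\vee$, where $Y$ is smooth and affine and $W$ is a $T$-representation. We call this a \emph{chart}. Then $\Sing(\mathfrak{U})$ is the critical locus of the function $f(u,\xi)=\langle\sigma(u),\xi\rangle$ on $Y\times W$.

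Put $\Lambda_W=\Sym(W[1])$. Represent $\G|_{\mathfrak U}$ by an equivariant dg-module over the Koszul algebra $\OO_Y\otimes\Lambda_W$ which is finite and projective over $\OO_Y$. Its pullback to $Y\times W$, with differential $d+\xi$, is the matrix factorization of $f$ Koszul dual to $\G$. A critical point lies in $\Ssg(\G)$ exactly when the fiber of this factorization is not acyclic \cite[Section 2.3]{T}.

\section{DT/PT categories for framed sheaves}\label{sec:framed}

From now on, $E$ is any coherent sheaf on $S$ without nonzero zero-dimensional subsheaves, and $r\geq0$ is its rank. We fix $(\rho,\beta)$ and write $K=K_S$.

\subsection{The moduli of pairs}
Let $\fM(n)$ be the derived stack of pairs $(F,s\colon E\to F)$, where $F$ is a coherent sheaf with rank $\rho$, first Chern class $\beta$ and $\chi(F)=n$. We require $s$ to be injective, unless $E$ is torsion-free and $\rho=0$. Let $I=[E\to F]$, placed in degrees $0$ and $1$. The tangent complex is $\RHom(I,F)$, and Serre duality gives
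\[H^2(\bT)^\vee=\Hom(F,\ker(s)\otimes K)=0,\qquad H^{-1}(\bL)=\Hom(F\otimes K^{-1},I[1]).\]
In particular $\fM(n)$ is quasi-smooth.

A \emph{Kronecker sheaf} is a pair of maps $\phi\colon U\to F$ and $\psi\colon U\to F\otimes K^{-1}$ of coherent sheaves on $S$. Since $\tau_*\OO(D)=\OO\oplus K^{-1}$, it defines a complex
\[\I=[\tau^*U\to\tau^*F(D)]\]
in degrees $0$ and $1$. By Beilinson's theorem, this identifies the abelian category of Kronecker sheaves with the complexes for which $R\tau_*\I(-D)$ and $R\tau_*\I(-2D)$ are sheaves in degree one. We have $R\tau_*\I(-D)=F[-1]$, and $\I|_D$ is the complex given by $\psi$.

A covector $\xi\in H^{-1}(\bL)$ is the same as an extension
\[0\to E\to U\xrightarrow{\psi}F\otimes K^{-1}\to0\]
together with a map $\phi\colon U\to F$ extending $s$. The same holds in families. Thus $\Sing(\fM(n))$ is the stack of framed complexes $\I$ such that $R\tau_*\I(-D)[1]$ is a sheaf and the induced pair $R\tau_*\I=[E\to F]$ lies in $\fM(n)$. For $E=\OO_S$ and $\rho=0$, compare \cite[Theorem 4.1.3]{T}.

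The Kronecker sheaves with $\psi$ invertible are the objects $Q[-1]$, for $Q$ a compactly supported sheaf on $X$. We use the same letter for $Q$ and $\tau_*Q$. We call $Q[-1]$ a \emph{point object} if $Q$ is zero-dimensional. Point objects are closed under kernels, cokernels and extensions.

\begin{defn}
Let $\T(n)\subset\Sing(\fM(n))$ be the locus where $\HH^1(\I)$ is zero-dimensional. Let $\T^+(n)\subset\T(n)$ consist of the objects without nonzero point subobjects, and $\T^-(n)\subset\T(n)$ of those without nonzero point quotients. Put
\[\D(n)=\D(\T(n)),\quad\PT^E_X(\rho,\beta,n)=\D(\T^+(n)),\quad\DT^E_X(\rho,\beta,n)=\D(\T^-(n)).\]
\end{defn}

The quotients $Q[-1]$ of $\I$ correspond to the quotients $Q$ of $\HH^1(\I)$, so $\T^-(n)$ consists of sheaves. A nonzero map $\OO_x[-1]\to\I$ is injective, since $\ker\psi=E$ has no zero-dimensional subsheaves. So $\T^+(n)$ is defined by the vanishing of all such maps. The three loci are open by semicontinuity. They are conical, since scaling $\xi$ rescales $\psi$.

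Suppose that $E$ is torsion-free, and let $N$ be the torsion of $\HH^0(\I)\subset\tau^*U$. The support of $N$ is a union of fibers of $\tau$, and $N|_D$ is a torsion subsheaf of $E$. Hence $N=0$. On the general fiber of $\tau$, the object $\I$ is a sum of line bundles of degree $\leq0$, with total degree $-\rho$. All these degrees are negative exactly when $\ker(s)=\tau_*\HH^0(\I)$ vanishes. So we recover the objects of Subsection \ref{sub:framed}.

We refer to $E=0$, $\rho=\beta=0$ as the \emph{unframed case}. There $\fM(d)$ is the stack $\fM_S(d)$ of sheaves of length $d$ on $S$, and $\T(d)=\Sing(\fM_S(d))$ is the stack $\mathcal{M}_X(d)$ of sheaves of length $d$ on $X$.

\begin{lemma}\label{lem:bounded}
The stack $\T(n)$ is of finite type, and it is empty for $n\ll0$.
\end{lemma}

\begin{proof}
Put $F_0=0$ and $F_{k+1}=\phi(\psi^{-1}(F_k\otimes K^{-1}))$. Let $G_k=F_{k+1}/F_k$. Then $G_0$ is a quotient of $E$, and $G_{k+1}$ is a quotient of $G_k\otimes K^{-1}$. The sheaf $F/\bigcup F_k$ underlies a quotient of $\I$ with $\psi$ invertible, so it is zero-dimensional.

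Fix a polarization. The quotients of a fixed sheaf have degree bounded below, and those of bounded degree have $\chi$ bounded below. To see this, write the fixed sheaf as a quotient of $\OO(-m)^{\oplus N}$ and apply the Le Potier--Simpson bounds on $h^0$ and $h^2$ \cite[Section 3.3]{HuLe} to the kernels.

At most $\rho$ of the $G_k$ have positive rank, and these come first. Each one-dimensional $G_k$ has positive degree. So there is an $N$, independent of $n$, such that $F/F_N$ is zero-dimensional and $G_0,\ldots,G_{N-1}$ have bounded degree. Hence $n$ is bounded below. For fixed $n$, the sheaves $G_k$ and $F/F_N$ have finitely many Hilbert polynomials, so $F$ lies in a bounded family.
\end{proof}

\subsection{Hall correspondences}
Let $e\geq1$ and $\epsilon\in\{+,-\}$. Regard
\[\fZ=\fM_S(e)\times\fM(n-e)\]
as the stack of pairs with a decomposition $F=Q\oplus F'$ such that $s$ lands in $F'$. Let $1_Q$ be the cocharacter scaling $Q$, and put $\lambda=\epsilon1_Q$. The attracting stack of $\lambda$ gives a diagram
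\begin{equation}\label{hall}
\fZ\xleftarrow{\ q\ }\fF^\epsilon\xrightarrow{\ p\ }\fM(n).
\end{equation}
Here $\fF^+$ classifies pairs with a subsheaf $Q\subset F$, and $\fF^-$ classifies pairs with a quotient $F\to Q$ killing $s$. The injectivity condition on $s$ holds for $F$ if and only if it holds for $F'$.

The map $p$ is projective. The map $q$ is the total space of the complex $\bT^{\lambda>0}$, which has weight one, and $q$ is quasi-smooth. We have $\bT_p=q^*\bT^{\lambda<0}[-1]$, where
\begin{equation}\label{negative}
\bT^{\lambda<0}=\RHom(Q,F')[1]\ \text{ for }\epsilon=+,\qquad\bT^{\lambda<0}=\RHom(I',Q)\ \text{ for }\epsilon=-.
\end{equation}
This complex has weight $-1$ and rank $\ell_\epsilon e$, where
\[\ell_+=-\rho,\qquad\ell_-=r-\rho.\]
Let $Q_1\subset Q$ and $Q'\subset F'$ be zero-dimensional direct summands of the respective pairs, with $Q_1$ of length $k$. The Euler form vanishes on pairs of zero-dimensional sheaves, so
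\begin{equation}\label{detweights}
\langle\epsilon1_{Q_1},\bT^{\lambda<0}\rangle=-\ell_\epsilon k,\qquad\langle1_{Q'},\bT^{\lambda<0}\rangle=0.
\end{equation}

The Hall product is $\Ind^\epsilon=p_*q^*$, see \cite{PS, T2}. We denote by $\Ind^\epsilon_{e,w}$ its restriction to objects of $\lambda$-weight $w$. By Grothendieck duality, we have up to a shift
\begin{equation}\label{duality}
(\Ind^\epsilon\A)^\vee\cong\Ind^\epsilon\big(\A^\vee\otimes\det\bT^{\lambda<0}\big).
\end{equation}

\begin{lemma}\label{lem:conormal}
Let $z\in\fF^\epsilon$, and let $\xi$ and $\xi'$ be covectors at $p(z)$ and $q(z)$. Then $p^*\xi=q^*\xi'$ if and only if $z$ lifts to a filtration of the Kronecker sheaf $(p(z),\xi)$ with associated graded $(q(z),\xi')$. In this case, the first lies in $\T(n)$ if and only if the second lies in $\mathcal{M}_X(e)\times\T(n-e)$.
\end{lemma}

\begin{proof}
This follows \cite{Ttheta}. View $z$ as a map $\Theta=\mathbb{A}^1/\C^*\to\fM(n)$. Then $z^*\bL$ is a filtered complex with global sections $\bL^{\geq0}$. Its sections of degree $-1$ are the lifts of $z$ to $\Sing(\fM(n))$, that is, the filtered Kronecker sheaves. The cotangent complexes of $\fZ$ and $\fF^\epsilon$ are $\bL^{\geq0}/\bL^{>0}$ and $\bL/\bL^{>0}$. The first claim now follows from the triangle
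\[\bL^{\geq0}\to\bL\oplus\bL^{\geq0}/\bL^{>0}\to\bL/\bL^{>0}.\]
The second follows from the long exact sequence of cohomology sheaves on $\overline X$.
\end{proof}

\begin{lemma}\label{lem:kunneth}
We have $D^b(\fM_S(e))\otimes\D(n)\simeq\D(\mathcal{M}_X(e)\times\T(n))$.
\end{lemma}

\begin{proof}
Work over a finite type open substack of $\fM(n)$, and let $\mathcal{Y}$ be the complement of $\T(n)$ over it. We must show that the objects with singular support in $\mathcal{M}_X(e)\times\mathcal{Y}$ are split generated by products $B\boxtimes C$ with $\Ssg(C)\subset\mathcal{Y}$.

The diagram \eqref{hall} for $\epsilon=-$ makes sense for quotients $Q$ of any class. The map $p$ is still projective, $q$ is still quasi-smooth, and the first claim of Lemma \ref{lem:conormal} still holds. Take the disjoint union $\fF$ of these correspondences over the finitely many classes of $\tau_*\HH^1(\I)$ with $\I\in\mathcal{Y}$. If $Y_1$ is the image of $q^*$, then the set $Y_2$ in (B) equals $\mathcal{Y}$.

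Write $\fF=Z/G$ with $Z$ quasi-affine. The map $\fF\to\fZ\times BG$ is quasi-affine and quasi-smooth. Apply (A) and (B) after multiplying by $\fM_S(e)$. We find that $\mathrm{IndCoh}_{\mathcal{M}_X(e)\times\mathcal{Y}}$ is generated by the compact objects $B\boxtimes p_*(q^*C'\otimes V)$, where $V$ is a representation of $G$. These therefore split generate its compact objects.
\end{proof}

\section{Weights at points of the singular support}

\subsection{The definition of weights}
Let $y=(x,\xi)\in\Sing(\fM)$ and let $T$ be a torus mapping to $\mathrm{Aut}(y)$. A \emph{regularization} is a quasi-smooth map $\Spec(\Lambda_W)/T\to\fM$ extending $BT\to\fM$. Quasi-smoothness means that $H^{-1}(\bL_x)\to W$ is injective, so we regard $\xi$ as an element of $W$. A chart gives the regularization $\mathfrak{U}\times_Y\{z\}$. Restricting along an equivariant retraction of $W$ gives a \emph{minimal} regularization, that is, one with $W=H^{-1}(\bL_x)$.

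The pullback of $\G\in D^b(\fM)$ to a regularization is represented by a finite dimensional dg-module $M$ over $\Lambda_W$. Put
\[M_\xi:=H^*(M,d+\xi).\]
This is a $\mathbb{Z}/2$-graded $T$-representation, and it is a subquotient of $H^*(M)$. The functor $M\mapsto M_\xi$ sends triangles to long exact sequences. For a minimal regularization we write $\G_y=M_\xi$. For a cocharacter $\lambda$ of $T$, define
\[t_\lambda(\G,y):=\max\{\lambda\text{-weights of }M_\xi\}-\langle\lambda,W^{\lambda>0}\rangle\in\mathbb{Z}\cup\{-\infty\}.\]

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item The character of $M_\xi$ divided by that of $\wedge^\bullet W$, both taken without signs, is independent of the regularization. Hence so is $t_\lambda(\G,y)$.
\item We have $M_\xi\neq0$ if and only if $y\in\Ssg(\G)$.
\item We have $t_\lambda(\G^\vee,y)=t_{-\lambda}(\G,y)$, and $t_\lambda$ is additive for external products.
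\item We have $t_\lambda(\G,(x,\xi))\leq t_\lambda(\G,(x,0))$. The latter is bounded above on any finite type family of pairs $(x,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given two regularizations, a regularization of their fiber product over $\fM$ maps to both by quasi-smooth maps. Such a map is induced by an injection $W\to W\oplus W''$, and it replaces $M_\xi$ by $M_\xi\otimes\wedge^\bullet W''$. This proves (1).

For the regularization given by a chart, $(M,d+\xi)$ is the fiber of the factorization in Subsection \ref{sub:koszul}. This proves (2). Part (3) follows from $\Hom_{\Lambda_W}(M,\Lambda_W)\cong M^*\otimes\det W$ and the K\"unneth formula. In (4), the inequality holds because $M_\xi$ is a subquotient of $H^*(M)$. A finite type family is covered by the fixed loci of finitely many charts, and on each of them the weights of $M$ are among those of a fixed vector bundle.
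\end{proof}

By (2), $t_\lambda(\G,y)$ is defined for $\G\in\D(\mathcal{U})$ and $y\in\mathcal{U}$. An upper bound on it defines a thick subcategory. An object of $\D(\mathcal{U})$ is zero if and only if all $\G_y$ vanish.

For $\G\in\D(n)$, put
\[t^\pm_e(\G):=\max\ t_{\pm1_Q}(\G,y).\]
The maximum is over all $y\in\T(n)$ with a decomposition $y=Q[-1]\oplus y'$, where $Q$ has length $e$. For $\A\in D^b(\fM_S(e))\otimes\D(n-e)$, we define $t^\pm_{k,l}(\A)$ in the same way, using the cocharacters $\pm(1_{Q_1}+1_{Q'})$. Here $Q_1$ is a summand of length $k$ of the first factor, and $Q'$ is a summand of length $l$ of the second.

\begin{lemma}\label{lem:convex}
Let $\nu$ be a cocharacter at $y\in\T(n)$, with weight spaces $F_j\subset F$. Put $F_{\geq j}=\bigoplus_{i\geq j}F_i$, and define $F_{\leq j}$ similarly. Then
\[t_\nu(\G,y)\leq\sum_{j\geq1}t_{1_{F_{\geq j}}}(\G,y)+\sum_{j\leq-1}t_{-1_{F_{\leq j}}}(\G,y).\]
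\end{lemma}

\begin{proof}
The covector $\xi$ is block diagonal, so it is fixed by the torus scaling the $F_j$ with $j\neq 0$ separately. Take a minimal regularization for this torus. The cocharacters on the right hand side add up to $\nu$, and the highest weight of $\G_y$ is subadditive in the cocharacter. Each of these cocharacters acts on $F_i$ by a non-decreasing function of $i$, and the weights of $W$ are differences of weights of the $F_i$. So no two of them have opposite signs on a weight of $W$. Hence the terms $\langle\lambda,W^{\lambda>0}\rangle$ add up exactly.
\end{proof}

\subsection{Weights of Hall products}
Fix the diagram \eqref{hall} and $w\in\mathbb{Z}$. Regard a point $y\in\mathcal{M}_X(e)\times\T(n-e)$ also as a point of $\T(n)$, and take a minimal regularization there. For $\G\in\D(n)$, let $\tp_y(\G)\subset\G_y$ be the part of $\lambda$-weight $w+\ell_\epsilon e+\langle\lambda,W^{\lambda>0}\rangle$. If $t_\lambda(\G,y)\leq w+\ell_\epsilon e$, then equality holds exactly when $\tp_y(\G)\neq0$.

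\begin{prop}\label{prop:ind}
The Hall product descends to $\Ind^\epsilon\colon D^b(\fM_S(e))\otimes\D(n-e)\to\D(n)$, and its image vanishes in $\D(\T^\epsilon(n))$. For $\epsilon'\in\{+,-\}$ we have
\begin{equation}\label{estimate}
t^{\epsilon'}_m(\Ind^\epsilon\A)\leq\max_{0\leq k\leq\min(e,m)}\Big(t^{\epsilon'}_{k,m-k}(\A)+\delta_{\epsilon\epsilon'}\,\ell_\epsilon k\Big),
\end{equation}
where $\delta_{\epsilon\epsilon'}$ is the Kronecker delta.

Suppose that $\A$ has $\lambda$-weight $w$, and that for $(\epsilon',m)=(\epsilon,e)$ the terms with $k<e$ are less than $w+\ell_\epsilon e$. Then $\dim\tp_y(\Ind^\epsilon\A)=\dim\A_y$ for all $y$.
\end{prop}

\begin{proof}
The first sentence follows from (A), (B) and Lemmas \ref{lem:conormal} and \ref{lem:kunneth}.

Let $\nu=\epsilon'1_{Q''}$ be a cocharacter at $(x,\xi)\in\T(n)$, where $Q''$ has length $m$. Take a minimal regularization $\Spec\Lambda_W$, and let $\fF_W$ be the base change of $\fF^\epsilon$ to it. The derived scheme $\fF_W$ is quasi-smooth. Vector bundles on $\Spec\Lambda_W$ are equivariantly free. So Grothendieck's embedding gives an equivariant closed immersion of $\fF_W$ into a Grassmannian $\mathbb{P}$ of subspaces of $H^0(F(N))$, for $N\gg0$. Let $\mathcal{P}$ be the pushforward of $q^*\A|_{\fF_W}$ to $\mathbb{P}$. By base change, the $\Lambda_W$-module of $\Ind^\epsilon\A$ is $M=R\Gamma(\mathbb{P},\mathcal{P})$.

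Take local cohomology along the Bia\l ynicki-Birula strata of $\mathbb{P}$, and filter it by the order of poles and of zeros. Each weight space of $M$ then gets a finite filtration compatible with $\xi$. Up to shifts, its subquotients are the parts of that weight in
\begin{equation}\label{cousin}
R\Gamma\big(C,\mathcal{P}|_C\otimes\det N^-\otimes\Sym^j(N^-\oplus N^{+\vee})\big),\qquad j\geq0.
\end{equation}
Here $C$ runs over the fixed components, and $N^\pm$ are the positive and negative parts of the normal bundle of $C$. The bundle $N^-\oplus N^{+\vee}$ has negative weights. If all fibers of a weight component of $\mathcal{P}|_C$ are acyclic for $d+\xi$, then this component contributes nothing to $M_\xi$.

Let $z\in\fF_W$ be a fixed point. The fiber $\fF_W\times_{\mathbb{P}}\{z\}=\Spec\Lambda_{W'}$ is a regularization of $\fF^\epsilon$ at $z$, and hence of $\fZ$ at $q(z)$. Comparing cotangent complexes gives
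\begin{equation}\label{Wprime}
[W']=[W]+[T_z^\vee\mathbb{P}]-[\bL_{p,z}].
\end{equation}
The fiber $\mathcal{P}|_z$ is the pullback of $\A$ to $\Spec\Lambda_{W'}$. By (A), it is acyclic for $d+\xi$ unless $p^*\xi=q^*\xi'$ for some $\xi'$. Such a $\xi'$ is unique, hence $\nu$-invariant. The point $y'=(q(z),\xi')$ lies in $\mathcal{M}_X(e)\times\T(n-e)$ by Lemma \ref{lem:conormal}. From \eqref{cousin} and \eqref{Wprime} we obtain
\[t_\nu(\Ind^\epsilon\A,(x,\xi))\leq\max_z\Big(t_\nu(\A,y')+\langle\nu,\bT_{p,z}^{\nu<0}\rangle\Big).\]

Write $q(z)=(Q_1\oplus Q_2,\,Q_3\oplus F_3)$, where $Q_1$ and $Q_3$ are the parts of nonzero $\nu$-weight. Their lengths are $k$ and $m-k$. If $\epsilon'=\epsilon$, the $\nu$-negative part of \eqref{negative} is the term involving $Q_1$ and the pair $F_3$. It has weight $-1$ and rank $\ell_\epsilon k$. If $\epsilon'\neq\epsilon$, it is the term involving $Q_2$ and $Q_3$, which has rank zero. This proves \eqref{estimate}.

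For the last claim, take $\nu=\lambda$ at $y$. The split flag $z_0$ is the only one with $k=e$, and it is an isolated fixed point of $\mathbb{P}$. By hypothesis, only the term $C=\{z_0\}$, $j=0$ of \eqref{cousin} contributes to $\tp_y$. So $\tp_y(\Ind^\epsilon\A)$ has the dimension of the highest weight space of $(\mathcal{P}|_{z_0})_\xi$. Both $T_{z_0}\mathbb{P}$ and $\bT_{p,z_0}$ have weight $-1$. By \eqref{Wprime}, the weight zero part of $W'$ therefore has the dimension of $W^{\lambda=0}=H^{-1}(\bL_{\fZ}|_x)$. Lemma \ref{lem:weights}(1) shows that the highest weight space has dimension $\dim\A_y$.
\end{proof}

\subsection{Adjoints of Hall products}

\begin{prop}\label{prop:adj}
The functor $\Ind^\epsilon_{e,w}$ with target $\D(n)$ has a right adjoint $\Psi$. Let $y\in\mathcal{M}_X(e)\times\T(n-e)$ and suppose that $t_\lambda(\G,y)\leq w+\ell_\epsilon e$. Then
\[\dim(\Psi\G)_y=\dim\tp_y(\G).\]
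If this number is nonzero, then for every cocharacter $\kappa$ at $y$ and $N\gg0$,
\begin{equation}\label{adjweights}
t_\kappa(\Psi\G,y)=t_{N\lambda+\kappa}(\G,y)-N\,t_\lambda(\G,y)+\langle\kappa,\bT^{\lambda<0}\rangle.
\end{equation}
In particular, $\Psi\G=0$ if $t^\epsilon_e(\G)<w+\ell_\epsilon e$. The same statements hold after multiplying \eqref{hall} by an auxiliary stack with a conical open substack of its $\Sing$.
\end{prop}

\begin{proof}
An auxiliary factor plays no role in the argument. For $\G\in D^b(\fM(n))$, put $\Psi\G=(q_*p^!\G)_w$. The complex $p^!\G$ is locally bounded below with coherent cohomology. The same is true for $\Psi\G$, since $q$ is the total space of a complex of weight one. We compute its pullback to a regularization.

Let $x\in\fZ$, and let $T$ be a torus at $x$ containing $\lambda$. Let $j$ be a minimal regularization of $\fM(n)$ at $x$, put $M=j^*\G$, and split $W=W^-\oplus W^0\oplus W^+$ by $\lambda$-weights. Passing to attracting and fixed loci gives minimal regularizations
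\[j_+\colon\Spec\Lambda_{W^-\oplus W^0}\to\fF^\epsilon,\qquad j_0\colon\Spec\Lambda_{W^0}\to\fZ.\]
For a quasi-smooth map, the two pullbacks differ by the relative canonical bundle. So, up to a shift,
\[j_+^*p^!\G\cong\RHom_{\Lambda_{W^+}}(\C,M)\otimes\chi,\qquad\chi:=\det(W^+)^{-1}\otimes\det\bT_x^{\lambda<0}.\]
The right hand side has a filtration with associated graded $M\otimes\chi\otimes\Sym(W^{+\vee}[-2])$.

By base change, $j_0^*q_*p^!\G=R\Gamma(\fF_0,p^!\G)$, where $\fF_0$ is the fiber of $q$ over $j_0$. Put $A^i=H^i(\bT_x)^{\lambda>0}$. The stack $\fF_0$ is the total space of a perfect $\Lambda_{W^0}$-module with minimal cells $A^{-1},A^0,A^1$. This gives a torsor $\fF_1\to\fF_0$ under the vector group $A^{-1}$, with $\fF_1$ affine, and a map $\fF_1\to A^0$.

The map $j_+$ lifts equivariantly to $\fF_1$, since its source is affine. For weight reasons, the lift factors through the fiber over $0\in A^0$. It is an equivalence onto this fiber, because both are spectra of exterior algebras and the map is bijective on $H^{-1}(\bL)$.

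Each cohomology group of $R\Gamma(\fF_1,p^!\G)$ has weights bounded above. By the graded Nakayama lemma, they are all bounded by the highest weight of $H^*(M)\otimes\chi$. So the filtration by powers of the ideal of $0\in A^0$ is finite in each weight. Taking also the cohomology of the group $A^{-1}$, we find that $j_0^*\Psi\G$ has a finite $T$-equivariant filtration by $\Lambda_{W^0}$-modules with associated graded
\begin{equation}\label{graded}
(M\otimes\chi\otimes B)_w,\qquad B=\Sym\big(W^{+\vee}[-2]\oplus(A^0)^\vee\oplus(A^{-1})^\vee[-1]\big).
\end{equation}
All generators of $B$ have $\lambda$-weight $-1$.

By Lemma \ref{lem:weights}(4), the weights of $H^*(M)\otimes\chi$ are bounded above, uniformly for $x$ in a finite type open substack. So the cohomological degrees of \eqref{graded} are uniformly bounded. By Nakayama's lemma in charts, $\Psi\G\in D^b(\fZ)$. Hence $\Psi$ is right adjoint to the Hall product on $D^b(\fZ)_w$.

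Now let $y=(x,\xi)$, so that $\xi\in W^0$. If $\G_y=0$, then $(\Psi\G)_y=0$ by \eqref{graded}. Thus $\Psi$ and the adjunction descend to the quotient categories. The highest $\lambda$-weight of $\G_y\otimes\chi$ is $t_\lambda(\G,y)-\ell_\epsilon e$. If it is at most $w$, then \eqref{graded} gives an isomorphism of $T$-representations
\[(\Psi\G)_y\cong\tp_y(\G)\otimes\chi.\]
If this is nonzero, the highest $(N\lambda+\kappa)$-weight of $\G_y$ is attained on $\tp_y(\G)$. The positive part of $W$ for $N\lambda+\kappa$ is $W^+\oplus(W^0)^{\kappa>0}$. These two facts give \eqref{adjweights}.
\end{proof}

\subsection{Objects with unstable singular support}

\begin{lemma}\label{lem:width}
Let $\G\in\D(n)$ be a nonzero object which vanishes in $\D(\T^\epsilon(n))$. Then $t^+_e(\G)+t^-_e(\G)\geq\ell_\epsilon e$ for some $e\geq1$.
\end{lemma}

\begin{proof}
We treat $\epsilon=+$. For $\epsilon=-$, exchange subobjects and quotients. Put $\Sigma=\Ssg(\G)\cap\T(n)$. For each point of $\Sigma$, consider the largest length of a point subobject, and let $e\geq1$ be the least of these numbers. Since $\Sigma$ is closed in $\T(n)$, it contains a point $y=Q[-1]\oplus\I'$, where $Q$ has length $e$ and $\I'\in\T^+(n-e)$. Put $\lambda=\epsilon1_Q$.

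Suppose that $\I\in\Sigma$ degenerates to $y$ under $-\lambda$. Then there is an exact sequence
\[0\to\I'\to\I\to Q[-1]\to0.\]
The object $\I$ has a point subobject of length at least $e$, and this subobject meets $\I'$ trivially. So it splits the sequence, and $\I\cong y$.

Take a chart at $y$ in a presentation $Z/G$. Let $N\subset Y\times W$ be the locus of points with limit $y$ under $-\lambda$. It is equivariantly isomorphic to the vector space $(T_zY\oplus W)^{\lambda<0}$. By the previous paragraph, the reduced closed subset $\Sigma_N=\Ssg(\G)\cap N$ lies in the $G$-orbit of $y$. So $T_y\Sigma_N$ is a subquotient of $\mathfrak{g}^{\lambda<0}$. Let $N'\subset N$ be a $\lambda$-stable linear complement to $T_y\Sigma_N$. Then $N'\cap\Sigma_N=\{y\}$.

The invariant function $f$ vanishes on $N'$. So the factorization of $\G$ restricts to a two-periodic complex on $N'$, whose cohomology $H$ is nonzero and finite dimensional. The Koszul resolution of $y\in N'$ gives a spectral sequence from $H\otimes\wedge^\bullet N'^\vee$ to $M_\xi$. Its highest and lowest weights occur in a single exterior degree, so they survive. Hence the extreme weights of $M_\xi$ differ by at least
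\[-\langle\lambda,N'\rangle\geq-\langle\lambda,(T_zY\oplus W)^{\lambda<0}\rangle+\langle\lambda,\mathfrak{g}^{\lambda<0}\rangle.\]
Since $[\bT]=[T_zY]-[\mathfrak{g}]-[W^\vee]$, this says that
\[t_\lambda(\G,y)+t_{-\lambda}(\G,y)\geq-\langle\lambda,\bT^{\lambda<0}\rangle=\ell_\epsilon e.\qedhere\]
\end{proof}

\section{The categorical DT/PT correspondence in arbitrary rank}

\subsection{Window categories}
For $c=(c_+,c_-)\in\mathbb{R}^2$, put $|c|=c_++c_-$ and define
\[\bW(n;c):=\{\G\in\D(n)\mid t^+_e(\G)\leq c_+e\text{ and }t^-_e(\G)\leq c_-e\text{ for all }e\geq1\}.\]
By Lemma \ref{lem:bounded}, only finitely many $e$ occur. So the windows for $n$, and for all smaller $n$, change only at a discrete set of rational values of $c_\pm$. By Lemma \ref{lem:weights}, every object lies in some window, and duality exchanges $c_+$ and $c_-$.

\begin{lemma}\label{lem:qbps}
In the unframed case, $\bW(d;(v/d,-v/d))=\bT_X(d)_v$.
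\end{lemma}

\begin{proof}
We recall the definition from \cite[Sections 2.7 and 4.1]{PT}. \'Etale locally, write $\fM_S(d)$ as a derived zero locus $i\colon\fM\hookrightarrow\mathcal{Y}$ with conormal bundle $W$. The category $\bT_X(d)_v$ consists of the objects $\G$ such that, for every cocharacter $\nu$ at every point $x=[Q]$, the $\nu$-weights of $i_*\G|_x$ are at most
\[\tfrac12\langle\nu,(\bL_{\mathcal{Y}}\oplus W)^{\nu>0}\rangle+\tfrac vd\langle\nu,H^0(Q)\rangle.\]
The lower bound in that definition is this upper bound for $-\nu$.

The Euler form vanishes on zero-dimensional sheaves, so $[\bL_{\mathcal{Y}}]=[W]$ as virtual $\nu$-representations. The condition therefore reads $t_\nu(\G,(x,0))\leq\frac vd\langle\nu,H^0(Q)\rangle$. By Lemma \ref{lem:convex}, it suffices to impose it for the cocharacters $\pm1_{Q_1}$. By Lemma \ref{lem:weights}(4), it then holds at all covectors.
\end{proof}

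We set $\bT_X(d)_v=0$ for $v\notin\mathbb{Z}$, and $\bT_X(0)_0=D^b(\mathrm{pt})$.

\subsection{Semiorthogonal decompositions of window categories}

\begin{thm}\label{thm:peel}
Suppose that $|c|>\ell_\epsilon$. Let $c'$ be obtained from $c$ by decreasing $c_\epsilon$ slightly, and put $u=\epsilon(c_\epsilon-\ell_\epsilon)$. Then the functors $\Ind^\epsilon$ give a semiorthogonal decomposition
\[\bW(n;c)=\big\langle\bT_X(e)_{eu}\otimes\bW(n-e;c')\ \big|\ e=0,1,2,\ldots\big\rangle.\]
\end{thm}

We argue by induction on $n$, first in the unframed case and then in general. The induction starts by Lemma \ref{lem:bounded}. The first two steps draw consequences from the inductive hypothesis.

\begin{step}\label{step1}
Assume the theorem for $n$, and let $|c|\geq\ell_+$. Then $\D(n)=\langle\bW(n;c),\mathbb{K}\rangle$. Here $\mathbb{K}$ is generated by the images of the functors $\Ind^\epsilon_{e,w}$ with $w>(c_\epsilon-\ell_\epsilon)e$, for both signs $\epsilon$.
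\end{step}

\begin{proof}
Semiorthogonality follows from Proposition \ref{prop:adj}. A given object lies in a window $\bW(n;C)$ with $C_\pm\geq c_\pm$, and we may assume that $C_++c_->\ell_-$. Use the theorem with $\epsilon=-$ to lower $C_-$ to $c_-$. Then use it with $\epsilon=+$ to lower $C_+$ to $c_+$. All the summands removed lie in $\mathbb{K}$.
\end{proof}

\begin{step}\label{step2}
Assume the theorem for $n-e$, and for $e$ in the unframed case. Let $|c|\geq\ell_+$ and $u\in\mathbb{R}$. Then $\bT_X(e)_{eu}\otimes\bW(n-e;c)$ consists of the objects $\A$ such that
\[t^\pm_{k,0}(\A)\leq\pm uk\quad\text{and}\quad t^\pm_{0,k}(\A)\leq c_\pm k\quad\text{for all }k.\]
Its objects satisfy $t^\pm_{k,l}(\A)\leq\pm uk+c_\pm l$.
\end{step}

\begin{proof}
The inequalities hold for external products by Lemmas \ref{lem:weights}(3) and \ref{lem:qbps}. They define a thick subcategory, so they hold on the tensor product.

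Conversely, let $\A$ satisfy the displayed inequalities. Apply Proposition \ref{prop:adj} with the auxiliary factor $\fM_S(e)$. It shows that $\A$ is right orthogonal to $D^b(\fM_S(e))\otimes\mathbb{K}$. By Step \ref{step1}, $\A$ lies in $D^b(\fM_S(e))\otimes\bW(n-e;c)$. Exchanging the two factors shows that $\A$ lies in $\bT_X(e)_{eu}\otimes\D(n-e)$. The projections onto these two subcategories commute, so $\A$ lies in the tensor product.
\end{proof}

In the unframed case with $e=n$, Step \ref{step2} is just Lemma \ref{lem:qbps}. So it is available for all $e\geq1$ in the inductive step.

Now take $c$, $c'$ and $u$ as in the theorem. Let $\bW^{\leq e}\subset\bW(n;c)$ consist of the objects with $t^\epsilon_m<c_\epsilon m$ for all $m>e$. This is a finite filtration of $\bW(n;c)$, starting with $\bW^{\leq0}=\bW(n;c')$. For $e\geq1$, put
\[w=(c_\epsilon-\ell_\epsilon)e,\qquad\mathbb{B}_e=\bT_X(e)_{eu}\otimes\bW(n-e;c').\]
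We must show that $\bW^{\leq e}=\langle\bW^{\leq e-1},\mathbb{B}_e\rangle$. This is clear if $w\notin\mathbb{Z}$. So let $w\in\mathbb{Z}$, and let $\Psi$ be the right adjoint of $\Ind=\Ind^\epsilon_{e,w}$.

\begin{step}\label{step3}
For $\A\in\mathbb{B}_e$, we have $\Ind\A\in\bW^{\leq e}$ and $\dim\tp_y(\Ind\A)=\dim\A_y$.
\end{step}

\begin{proof}
We apply Proposition \ref{prop:ind} and Step \ref{step2}. For $\epsilon'=\epsilon$, the $k$-th term of \eqref{estimate} is at most $c_\epsilon k+c'_\epsilon(m-k)$. This is at most $c_\epsilon m$, and it is strictly smaller unless $k=m$, which forces $m\leq e$. Taking $m=e$ verifies the hypothesis of the last part of Proposition \ref{prop:ind}.

For $\epsilon'=-\epsilon$, the $k$-th term is at most $(\ell_\epsilon-c_\epsilon)k+c_{-\epsilon}(m-k)$. This is at most $c_{-\epsilon}m$, because $|c|>\ell_\epsilon$.
\end{proof}

\begin{step}\label{step4}
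For $\G\in\bW^{\leq e}$, we have $\Psi\G\in\mathbb{B}_e$.
\end{step}

\begin{proof}
We check the inequalities of Step \ref{step2} at a point $y$ with $(\Psi\G)_y\neq0$. There $t_\lambda(\G,y)=c_\epsilon e$. We combine \eqref{adjweights} with \eqref{detweights} and Lemma \ref{lem:convex}.

Let $Q=Q_1\oplus Q_2$, where $Q_1$ has length $k$. For $\kappa=\epsilon1_{Q_1}$ we get
\[t_\kappa(\Psi\G,y)\leq t_\kappa(\G,y)-\ell_\epsilon k\leq(c_\epsilon-\ell_\epsilon)k.\]
The bound for $-\kappa$ follows from the bound for $Q_2$, since $-\kappa=\epsilon1_{Q_2}-\lambda$ and $\Psi\G$ has $\lambda$-weight $w$.

Let $Q'$ be a summand of length $k\geq1$ of the second factor. For $\kappa=-\epsilon1_{Q'}$ we get $t_\kappa(\Psi\G,y)\leq t_\kappa(\G,y)\leq c_{-\epsilon}k$. For $\kappa=\epsilon1_{Q'}$ we have $N\lambda+\kappa=(N-1)\lambda+\epsilon1_{Q\oplus Q'}$. Therefore
\[t_\kappa(\Psi\G,y)\leq t^\epsilon_{e+k}(\G)-c_\epsilon e<c_\epsilon k.\]
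As the weights are integers, the left hand side is at most $c'_\epsilon k$.
\end{proof}

\begin{step}
The functor $\Ind$ is fully faithful on $\mathbb{B}_e$, and $\bW^{\leq e}=\langle\bW^{\leq e-1},\mathbb{B}_e\rangle$.
\end{step}

\begin{proof}
Let $\A\in\mathbb{B}_e$, and let $\A'$ be the cone of the unit $\A\to\Psi\Ind\A$. By Steps \ref{step3} and \ref{step4}, these three objects lie in $\mathbb{B}_e$. The unit splits after applying $\Ind$, so
\[\Ind\Psi\Ind\A\cong\Ind\A\oplus\Ind\A'.\]
Taking $\dim\tp_y$ and using Step \ref{step3}, we get $\dim(\Psi\Ind\A)_y=\dim\A_y+\dim\A'_y$. By Proposition \ref{prop:adj} and Step \ref{step3}, the left hand side equals $\dim\A_y$. Hence $\A'_y=0$ for all $y$, and so $\A'=0$.

Thus $\Ind\colon\mathbb{B}_e\to\bW^{\leq e}$ is fully faithful, with right adjoint $\Psi$. By Proposition \ref{prop:adj}, the kernel of $\Psi$ on $\bW^{\leq e}$ is $\bW^{\leq e-1}$. This completes the proof of Theorem \ref{thm:peel}.
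\end{proof}

\begin{cor}\label{cor:dual}
Suppose that $|c|>\ell_\epsilon$. Let $c''$ be obtained from $c$ by decreasing $c_{-\epsilon}$ slightly, and put $u=-\epsilon c_{-\epsilon}$. Then the functors $\Ind^\epsilon$ give a semiorthogonal decomposition
\[\bW(n;c)=\big\langle\bT_X(e)_{eu}\otimes\bW(n-e;c'')\ \big|\ e=\ldots,2,1,0\big\rangle.\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:peel} to $(c_-,c_+)$, and dualize using \eqref{duality}. By \eqref{detweights}, Lemma \ref{lem:weights}(3) and Step \ref{step2}, the functor $\A\mapsto\A^\vee\otimes\det\bT^{\lambda<0}$ sends the summands there onto those in the statement.
\end{proof}

\subsection{The window theorem}

\begin{thm}\label{thm:window}
Suppose that $|c|=\ell_\epsilon$ and that $c_+$ is irrational. Then the restriction functor $\bW(n;c)\to\D(\T^\epsilon(n))$ is an equivalence.
\end{thm}

\begin{proof}
Let $\mathcal{K}$ be the kernel of $\D(n)\to\D(\T^\epsilon(n))$. Objects of $\bW(n;c)$ satisfy $t^+_e+t^-_e<\ell_\epsilon e$, because $c_+e\notin\mathbb{Z}$. By Lemma \ref{lem:width}, $\mathcal{K}\cap\bW(n;c)=0$.

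Take $C$ with $C_\pm>c_\pm$. Lower $C_\epsilon$ using Theorem \ref{thm:peel}, and then lower $C_{-\epsilon}$ using Corollary \ref{cor:dual}. This gives
\[\bW(n;C)=\langle\mathcal{K}'',\bW(n;c),\mathcal{K}'\rangle,\]
where $\mathcal{K}'$ and $\mathcal{K}''$ are generated by objects in the images of the functors $\Ind^\epsilon$. They lie in $\mathcal{K}$ by Proposition \ref{prop:ind}. The middle component of an object of $\mathcal{K}\cap\bW(n;C)$ thus lies in $\mathcal{K}$, so it is zero. Hence
\[\bW(n;c)\simeq\bW(n;C)\big/\big(\mathcal{K}\cap\bW(n;C)\big).\]
Passing to the union over all $C$ gives $\bW(n;c)\simeq\D(n)/\mathcal{K}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\varepsilon$ so that $a=\mu+\varepsilon$ is irrational. For $b\leq a+r$, put
\[\bW_b(n)=\bW\big(n;(a+r-\rho,\,-b)\big).\]
The two parameters add up to $\ell_-$ for $b=a$, and to $\ell_+$ for $b=a+r$. By Theorem \ref{thm:window},
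\[\bW_a(n)\simeq\DT^E_X(\rho,\beta,n),\qquad\bW_{a+r}(n)\simeq\PT^E_X(\rho,\beta,n).\]
For $r=0$ the two windows coincide, which gives the equivalence stated in the introduction.

Let $a\leq b<a+r$, and let $b'$ be slightly larger than $b$. Corollary \ref{cor:dual} with $\epsilon=+$ gives
\[\bW_b(n)=\big\langle\bT_X(e)_{eb}\otimes\bW_{b'}(n-e)\ \big|\ e=\ldots,1,0\big\rangle.\]
Iterate this as $b$ increases from $a$ to $a+r$. The summands obtained are the iterated Hall products of $\bT_X(d_1)_{v_1},\ldots,\bT_X(d_k)_{v_k}$ with $\bW_{a+r}(n')$, for increasing slopes in $(a,a+r)$. The $d_i$ are bounded, so for small $\varepsilon$ these are the slopes in $(\mu,\mu+r]$. This is the required decomposition.

We next prove admissibility. By Step \ref{step1} and its dual, each window with $|c|\geq\ell_+$ is admissible in $\D(n)$. In particular, this holds for the quasi-BPS categories. Each functor $\Ind^+_{e,w}$ has a right adjoint by Proposition \ref{prop:adj}, and a left adjoint by \eqref{duality}. The embedding of $\mathcal{C}_A$ in $\D(n)$ is composed of such functors, so it has both adjoints. Hence $\mathcal{C}_A$ is admissible in $\bW_a(n)$.

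It remains to determine the order. Objects of $\bW_{a+r}(n')$ satisfy $t^-_m\leq-(a+r)m$. Apply \eqref{estimate} with $(\epsilon,\epsilon')=(+,-)$ to the factors of $A'$, from the last to the first. Each new factor has the smallest slope so far, so we obtain
\[t^-_m(\G)\leq-P_{A'}(m)\qquad\text{for }\G\in\mathcal{C}_{A'}.\]
Let $(e,w)$ be a nonzero vertex of $P_A$. By associativity of the Hall product, $\mathcal{C}_A$ is generated by objects $\Ind^+_{e,w}\A$. By \eqref{duality} and Proposition \ref{prop:adj}, we have $\Hom(\G,\Ind^+_{e,w}\A)=0$ whenever $t^-_e(\G)<-w$. So if $\Hom(\mathcal{C}_{A'},\mathcal{C}_A)\neq0$, then $P_{A'}\leq P_A$ at every vertex of $P_A$. The function $P_{A'}$ is convex, and its slopes are at most $a+r$. Hence $P_{A'}\leq P_A$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:additive}]
For $E=\OO_S$ and $\rho=\beta=0$, the only PT object is $\OO_{\overline X}$. So Theorem \ref{thm:main} decomposes $\DT_X(0,n_j)$ into products of quasi-BPS categories with slopes in $(j-1,j]$. Take the tensor product of these decompositions for $1\leq j\leq r$ with $\PT^E_X(\rho,\beta,n')$. As $(n_1,\ldots,n_r,n')$ varies, each summand of Theorem \ref{thm:main} for $\mu=0$ occurs exactly once. Applying $\mathsf{H}$ gives the isomorphism.
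\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. (N.S.) \textbf{21} (2015), 1--199.

\bibitem{Br} T.~Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. \textbf{24} (2011), 969--998.

\bibitem{BPT} C.~Bu, T.~P\u adurariu, and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem{HL2} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem{HLS} D.~Halpern-Leistner and S.~V. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

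\bibitem{HuLe} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Lo} J.~Lo, \emph{Moduli of PT-semistable objects I}, J. Algebra \textbf{339} (2011), 203--222.

\bibitem{P} T.~P\u adurariu, \emph{Generators for categorical Hall algebras of surfaces}, arXiv:2106.05176.

\bibitem{PT} T.~P\u adurariu and Y.~Toda, \emph{The categorical DT/PT correspondence and quasi-BPS categories for local surfaces}, arXiv:2211.12182.

\bibitem{PTloc} T.~P\u adurariu and Y.~Toda, \emph{The local categorical DT/PT correspondence}, arXiv:2211.12178.

\bibitem{PTlim} T.~P\u adurariu and Y.~Toda, \emph{The Dolbeault geometric Langlands conjecture via limit categories}, arXiv:2508.19624.

\bibitem{PaTh} R.~Pandharipande and R.~P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009), 407--447.

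\bibitem{PS} M.~Porta and F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023), 1113--1205.

\bibitem{SVdB} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem{T} Y.~Toda, \emph{Categorical Donaldson-Thomas theory for local surfaces}, Lecture Notes in Math. 2350, Springer, 2024. Numbering as in arXiv:1907.09076.

\bibitem{Thall} Y.~Toda, \emph{Hall algebras in the derived category and higher-rank DT invariants}, Algebr. Geom. \textbf{7} (2020), 240--262.

\bibitem{T2} Y.~Toda, \emph{Hall-type algebras for categorical Donaldson-Thomas theories on local surfaces}, Selecta Math. (N.S.) \textbf{26} (2020), no.~4.

\bibitem{Ttheta} Y.~Toda, \emph{Semiorthogonal decompositions for categorical Donaldson-Thomas theory via $\Theta$-stratifications}, arXiv:2106.05496.

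\bibitem{Tlim} Y.~Toda, \emph{Semiorthogonal decompositions of limit categories for symmetric stacks}, arXiv:2611.33771.

\end{thebibliography}

\end{document}
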